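\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\FOMOD}{\mathsf{FO}\!+\!\mathsf{MOD}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\MTh}{\mathsf{MTh}}
\newcommand{\DecTh}{\mathsf{DecTh}}
\newcommand{\UndecTh}{\mathsf{UndecTh}}

\begin{document}
\title[Infinite Words with Decidable Monadic Theories]{Infinite Words
  with Decidable Monadic Theories: A Short Proof of
  $\Sigma_3$-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider structures $(\N,\le,P)$ with a recursive unary predicate
  $P$. Kuske, Liu and Moskvina proved that it is $\Sigma_3$-complete to
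  tell whether such a structure has a decidable monadic second order
  theory. We give a short proof in two parts:
  \begin{enumerate}[label=(\alph*)]
  \item The upper bound is read off from the acceptance condition of
    B\"uchi automata. It does not need the characterisations of Semenov
    or of Rabinovich and Thomas.
  \item The lower bound uses words with gaps of factorial length. It
    even holds for separating decidable monadic theories from
    undecidable first order theories.
  \end{enumerate}
  Beyond elementary recursion theory, we only quote B\"uchi's
  translation of sentences into automata.
\end{abstract}
\maketitle

\section{Introduction}

Finite automata on infinite words were introduced by B\"uchi
\cite{Buchi} in order to decide the monadic second order theory
($\MSO$-theory) of $(\N,\le)$. Adding a unary predicate $P$ may or may
not preserve decidability. It does for the set of factorials, by the
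contraction method of Elgot and Rabin \cite{ElgotRabin}, but it does not
for every recursive set \cite{BuchiLand}. New decidable examples are
still being found, see for instance \cite{Berthe}. The following general
results are known.
\begin{enumerate}
\item Semenov \cite{Semenov} described the predicates with a decidable
  theory in terms of factors. The predicate has to be recursive, and an
  algorithm has to report, for each regular language, either that its
  members occur arbitrarily late or a position after which none occurs.
\item Rabinovich and Thomas \cite{RabThomas} (see also
  \cite{Rabinovich}) described them in terms of factorisations. Here a
  recursive predicate has to admit a computable factorisation whose
  factors, from the $k$th one on, agree on all sentences of quantifier
  rank $k$.
\item Kuske, Liu and Moskvina \cite[Section~4]{KLM} proved that the
  recursive predicates with a decidable theory form a
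  $\Sigma_3$-complete set. They derive the upper bound from either of
  the two descriptions above. For the lower bound, they start from the
  $\Sigma_3$-completeness of the index set of the recursive sets. They
  store an enumeration in the powers of~$2$ dividing the gaps of $P$,
  and analyse the resulting word by composition of $k$-types.
\end{enumerate}
The purpose of this note is a simpler proof of the third result
(Theorem~\ref{thm:main}). We do not discuss the results of \cite{KLM}
on bi-infinite words. The proof is organised as follows.
\begin{enumerate}[label=(\alph*)]
\item Section~\ref{sec:cert} replaces both descriptions by a criterion
  whose proof takes a few lines. A set of configurations of B\"uchi
  automata guarantees acceptance if each of its members leads to a later
  member with a final state. This is a $\forall\exists$-condition.
  Rejection needs no separate treatment, since it is acceptance by the
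  automaton for the negated sentence. The $\Sigma_3$ upper bound follows
  at once. In contrast, the description by deterministic automata
  considered in \cite{KLM} only gives $\Sigma_4$.
\item Section~\ref{sec:complexity} obtains the lower bound from the
  words $10^{f(0)!}10^{f(1)!}\cdots$ with $f$ injective. A first order
  sentence can recognise a gap of length $n!$, while a fixed automaton
  treats all long gaps alike. So no arithmetic coding is needed, and one
  reduction serves all logics between $\FO$ and $\MSO$, where \cite{KLM}
  uses two.
\end{enumerate}

Several ingredients come from earlier work. Writing an injective
enumeration into the gaps of a word is the idea of \cite{KLM}, where
gaps of length $f(i)$ are used for first order logic. Shortening gaps of
factorial length is the method of \cite{ElgotRabin}. Our criterion plays
the role that Semenov's indicator of recurrence plays in \cite{KLM}. It
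is also related to Siefkes' study of recursive witnesses for set
quantifiers \cite{Siefkes}. Finally, Lemma~\ref{lem:diag} is the
classical $\Sigma_3$-hardness of recursiveness
\cite[Theorem~14.XVI]{Rogers}. We include a brief proof, a static form
of the usual marker argument (cf.~\cite{Soare}), so that no completeness
result has to be assumed.

\section{Preliminaries}

\subsection{Words}

We identify an \emph{$\omega$-word} $\alpha\colon\N\to\{0,1\}$ with the
set $P=\alpha^{-1}(1)$ and with the structure $(\N,\le,P)$. We write
$\alpha[i,j]$ for the factor $\alpha(i)\cdots\alpha(j)$ and
$\alpha[i,\infty)$ for the suffix that starts at position $i$.

\subsection{Logic and automata}

Sentences are over the signature $\{\le,P\}$ and, unless stated
otherwise, monadic second order. The set of those true in $\alpha$ is
$\MTh(\alpha)$. First order logic is denoted by $\FO$.

A \emph{B\"uchi automaton} $\A$ has a finite set $Q$ of states, an
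initial state, a set of final states, and a set of transitions contained
in $Q\times\{0,1\}\times Q$. It \emph{accepts $\alpha$ from $q$} if some
path labelled $\alpha$ starts in $q$ and visits final states infinitely
often. It \emph{accepts} $\alpha$ if it does so from the initial state.

\begin{thm}[B\"uchi \cite{Buchi}, cf.~\cite{Thomas}]\label{thm:Buchi}
  From a sentence $\varphi$, one can compute a B\"uchi automaton
  $\A_\varphi$ that accepts exactly the $\omega$-words satisfying
  $\varphi$.
\end{thm}

We also use two elementary observations.
\begin{enumerate}[label=(E\arabic*)]
\item From $\A$, $q$ and $n$, one can compute a sentence expressing that
  $\A$ accepts $\alpha[n,\infty)$ from $q$. Indeed, position $n$ is
  definable, and a path can be guessed with one set variable per state.
\item Given $\A$ and finite words $u,v$ with $v$ non-empty, one can
  decide whether $\A$ accepts $uv^\omega$. It suffices to search the
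  product of $\A$ with the lasso-shaped graph spelling $uv^\omega$ for a
  reachable cycle through a final state.
\end{enumerate}

\subsection{Recursion theoretic notions}

Let $W_0,W_1,\dots$ be the standard list of the recursively enumerable
(r.e.) sets, and let $\langle\cdot,\cdot\rangle\colon\N^2\to\N$ be a
recursive bijection. Finite objects are identified with their codes. A
statement is $\Sigma_1$, $\Pi_2$, or $\Sigma_3$ if it can be written as
a decidable relation preceded by quantifiers $\exists$,
$\forall\exists$, or $\exists\forall\exists$, respectively. Hardness
refers to many-one reductions.

If $A$ and $B$ are $\Sigma_1$, then
$\forall x\colon(A(x)\Rightarrow B(x))$ is $\Pi_2$. Conjunctions of
$\Pi_2$-statements are $\Pi_2$. In particular, $W_c=\N\setminus W_e$ is
a $\Pi_2$-statement about $c$ and $e$.

\section{What certifies that an $\MSO$-theory is decidable?}
\label{sec:cert}

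A \emph{claim} is a triple $(\A,q,n)$, where $\A$ is a B\"uchi
automaton, $q$ is one of its states, and $n\in\N$. It is \emph{true} in
$\alpha$ if $\A$ accepts $\alpha[n,\infty)$ from $q$. For a sentence
$\varphi$, let $\gamma_\varphi$ be the claim $(\A_\varphi,\iota,0)$,
where $\iota$ is the initial state of $\A_\varphi$. By
Theorem~\ref{thm:Buchi}, $\gamma_\varphi$ is true in $\alpha$ if and
only if $\alpha\models\varphi$.

\begin{defi}
  Let $\alpha$ be an $\omega$-word. The claim $(\A,q',n')$
  \emph{continues} the claim $(\A,q,n)$ if $n<n'$, the state $q'$ is
  final, and $\A$ has a path from $q$ to $q'$ labelled $\alpha[n,n'-1]$.
  A set $C$ of claims is a \emph{certificate} for $\alpha$ if
  \begin{enumerate}[label=(C\arabic*)]
  \item every claim in $C$ is continued by some claim in $C$, and
  \item for every sentence $\varphi$, the set $C$ contains
    $\gamma_\varphi$ or $\gamma_{\neg\varphi}$.
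  \end{enumerate}
\end{defi}

\begin{prop}\label{prop:cert}
  An $\omega$-word $\alpha$ has a decidable $\MSO$-theory if and only if
  it has an r.e.\ certificate.
\end{prop}

\begin{proof}
  If $\MTh(\alpha)$ is decidable, then so is the set of true claims, by
  (E1). This set satisfies (C1): follow an accepting path until it next
  visits a final state. It satisfies (C2) because $\varphi$ or
  $\neg\varphi$ holds in $\alpha$.

  Now let $C$ be an r.e.\ certificate. Starting from any claim in $C$
  and applying (C1) repeatedly, we build an infinite path with
  infinitely many visits to final states. So all claims in $C$ are true.
  To decide $\varphi$, enumerate $C$ until $\gamma_\varphi$ or
  $\gamma_{\neg\varphi}$ appears, which happens by (C2). In the first
  case $\alpha\models\varphi$, and in the second
  $\alpha\models\neg\varphi$.
\end{proof}

\section{How hard is it to recognise a decidable $\MSO$-theory?}
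\label{sec:complexity}

Following \cite{KLM}, we associate two index sets with a logic $L$:
\begin{align*}
  \DecTh^L&=\{e\mid W_e\text{ is recursive and the $L$-theory of }
             (\N,\le,W_e)\text{ is decidable}\},\\
  \UndecTh^L&=\{e\mid W_e\text{ is recursive and the $L$-theory of }
             (\N,\le,W_e)\text{ is undecidable}\}.
\end{align*}
For the upper bound, we just count the quantifiers in the definition of
a certificate.

\begin{lem}\label{lem:upper}
  $\DecTh^{\MSO}\in\Sigma_3$.
\end{lem}

\begin{proof}
  By Proposition~\ref{prop:cert}, we have $e\in\DecTh^{\MSO}$ if and
  only if there are $c,d\in\N$ with
  \begin{align*}
    &W_c=\N\setminus W_e,\\
    &\forall\gamma\colon\bigl(\gamma\in W_d\Rightarrow
       \exists\gamma'\colon(\gamma'\in W_d\land
       \gamma'\text{ continues }\gamma)\bigr),\text{ and}\\
    &\forall\varphi\colon
       (\gamma_\varphi\in W_d\lor\gamma_{\neg\varphi}\in W_d).
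  \end{align*}
  Here ``continues'' refers to the characteristic word $\alpha$ of
  $W_e$. In the presence of the first line, we can write $\alpha(i)=1$
  as $i\in W_e$ and $\alpha(i)=0$ as $i\in W_c$. This makes
  ``continues'' a $\Sigma_1$-statement, so all three lines are $\Pi_2$.
\end{proof}

We turn to the lower bound. For a function $f\colon\N\to\N$, let
\[
  \alpha_f=1\,0^{f(0)!}\,1\,0^{f(1)!}\,1\,0^{f(2)!}\cdots.
\]

\begin{lem}\label{lem:gaps}
  Let $f$ be total, recursive and injective, with range $V$.
  \begin{enumerate}
  \item If the $\FO$-theory of $\alpha_f$ is decidable, then $V$ is
    recursive.
  \item If $V$ is recursive, then $\MTh(\alpha_f)$ is decidable.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) A number $n\ge2$ belongs to $V$ if and only if $10^{n!}1$ is a
  factor of $\alpha_f$. This is expressed by a first order sentence
  computable from $n$.

  (2) Let $\varphi$ be a sentence and $Q$ the set of states of
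  $\A_\varphi$. For $t\in\N$, let $\pi(t)\subseteq Q\times Q\times\{0,1\}$
  record the paths labelled $0^t$: such a path from $p$ to $q$
  contributes $(p,q,1)$ if it visits a final state, and $(p,q,0)$
  otherwise. Then $\pi(t)$ determines $\pi(t+1)$, and $\pi$ takes at
  most $m=2^{2|Q|^2}$ values. Hence $\pi$ is periodic from $m$ on, with
  a period of at most $m$. This period divides $m!$, so
  \[
    \pi(n!)=\pi(m!)\qquad\text{for all }n\ge m.
  \]
  Compute the finite set $V\cap\{0,\dots,m-1\}$, and then some $s$ such
  that all its elements occur among $f(0),\dots,f(s)$. By injectivity,
  $f(i)\ge m$ for all $i>s$. Thus the word
  \[
    \beta=1\,0^{f(0)!}\cdots1\,0^{f(s)!}\,(1\,0^{m!})^\omega
  \]
  arises from $\alpha_f$ by changing lengths of gaps without changing
  their values under $\pi$. Exchanging the corresponding segments turns
  an accepting path for either word into one for the other. So
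  $\alpha_f\models\varphi$ if and only if $\A_\varphi$ accepts $\beta$,
  which we can decide by (E2).
\end{proof}

It remains to supply suitable sets $V$.

\begin{lem}[cf.~\cite{Rogers}]\label{lem:diag}
  Let $S\in\Sigma_3$. From $x\in\N$, one can compute an index of an
  infinite r.e.\ set $V_x$ that is recursive if and only if $x\in S$.
\end{lem}

\begin{proof}
  Write $S=\{x\mid\exists n\,\forall y\,\exists z\colon R(x,n,y,z)\}$
  with $R$ decidable. Fix $x$ and put
  \[
    g(j)=\sup\{k\mid\exists n\le j\ \forall y<k\ \exists z\colon
    R(x,n,y,z)\}\in\N\cup\{\infty\}.
  \]
  The function $g$ is non-decreasing, and it takes the value $\infty$ if
  and only if $x\in S$. Moreover, $k\le g(j)$ is a $\Sigma_1$-statement
  about $x$, $j$ and $k$. Hence
  \[
    V_x=\{\langle j,k\rangle\mid k\le g(j)\text{, or }
      k\le g(j)+1\text{ and }\langle j,k\rangle\in W_j\}
  \]
  is r.e., uniformly in $x$. It is infinite since it contains every
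  $\langle j,0\rangle$.

  If $x\in S$, let $j_0$ be least with $g(j_0)=\infty$. Then $V_x$
  consists of all $\langle j,k\rangle$ with $j\ge j_0$ and finitely many
  further numbers, so it is recursive. If $x\notin S$, then every $g(j)$
  is finite, and $\langle j,g(j)+1\rangle$ lies in $V_x$ if and only if
  it lies in $W_j$. So no $W_j$ is the complement of $V_x$, and $V_x$ is
  not recursive.
\end{proof}

The three lemmas give the theorem of \cite{KLM}, with a slightly
stronger lower bound.

\begin{thm}\label{thm:main}\hfill
  \begin{itemize}
  \item $\DecTh^{\MSO}$ belongs to $\Sigma_3$.
  \item Every set $X\supseteq\DecTh^{\MSO}$ that avoids
    $\UndecTh^{\MSO}$ is $\Sigma_3$-hard. It even suffices that $X$
    avoids the subset $\UndecTh^{\FO}$ of $\UndecTh^{\MSO}$.
  \end{itemize}
  In particular, $\DecTh^{\MSO}$ is $\Sigma_3$-complete.
\end{thm}

\begin{proof}
  The first item is Lemma~\ref{lem:upper}. For the second, let
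  $S\in\Sigma_3$. Given $x$, enumerate the infinite set $V_x$ of
  Lemma~\ref{lem:diag}, skipping repetitions. This yields a total
  injective function $f$ with range $V_x$, computable uniformly in $x$.
  So we can compute an index $e(x)$ of the recursive set
  $\alpha_f^{-1}(1)$. By Lemma~\ref{lem:gaps}, $x\in S$ implies
  $e(x)\in\DecTh^{\MSO}$, and $x\notin S$ implies
  $e(x)\in\UndecTh^{\FO}$. Thus $x\mapsto e(x)$ reduces $S$ to $X$.
\end{proof}

\begin{rem}
  A remark in \cite{KLM} extends the theorem to $\FO$ and to $\FOMOD$.
  The latter logic adds quantifiers $\exists^{r,q}x$, saying that the
  number of witnesses is finite and congruent to $r$ modulo $q$. These
  versions also have direct proofs. Let $L$ be one of the two logics.

  The lower bound is contained in Theorem~\ref{thm:main}. Indeed, $L$
  includes $\FO$ and translates effectively into $\MSO$, so
  $\DecTh^{\MSO}\subseteq\DecTh^L$ and
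  $\UndecTh^{\FO}\subseteq\UndecTh^L$.

  For the upper bound, Tarski's truth conditions take the place of
  certificates. Allow a constant $\bar n$ for each $n\in\N$. This does
  not affect decidability, since positions are uniformly definable in
  $\FO$. Consider a set $T$ of $L$-sentences that contains an atomic
  sentence if and only if it is true in $(\N,\le,W_e)$, and that
  satisfies
  \begin{align*}
    \neg\varphi\in T&\iff\varphi\notin T,\\
    (\varphi\land\psi)\in T&\iff\varphi\in T\text{ and }\psi\in T,\\
    (\exists x\,\varphi(x))\in T&\iff
       \varphi(\bar n)\in T\text{ for some }n,\\
    (\exists^{r,q}x\,\varphi(x))\in T&\iff\text{for some $n$, }
       \bigl(\exists x\,(\bar n\le x\land\varphi(x))\bigr)\notin T\\
      &\qquad\quad\text{and }
       |\{i<n\mid\varphi(\bar\imath)\in T\}|\equiv r\pmod q.
  \end{align*}
  The set of true sentences is such a set. It is the only one, by
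  induction first on the number of counting quantifiers and then on the
  number of logical symbols. Hence $e\in\DecTh^L$ if and only if there
  are r.e.\ indices for $\N\setminus W_e$, for a set $T$ and for its
  complement such that these conditions hold. That the indices describe
  complementary sets is $\Pi_2$. Given this, both sides of each
  equivalence are $\Sigma_1$, so the conditions are $\Pi_2$ as well.
  Therefore $\DecTh^L\in\Sigma_3$.
\end{rem}

\end{document}
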